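\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\II{\mathbb{I}}
\def\KK{\mathbb{K}}
\def\UU{\mathbb{U}}
\def\RR{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\Id{\mathrm{Id}}
\def\dd{\mathrm{d}}
\def\eop{\hfill$\square$}

\begin{document}
\title{On the One-Step MLE-Process\\ for a Hidden Markov Chain in White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible finite-state Markov chain with unknown rates and levels is
observed in white Gaussian noise. We prove that the one-step MLE-process with
learning interval $[0,T^\delta]$, $\frac12<\delta<1$, is asymptotically normal
and efficient whenever the parameter is identifiable and the Fisher
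information is nondegenerate. These two conditions are reduced to finitely
many explicit moments, and they hold for the natural parameters of every chain
with distinct levels. For the hidden telegraph process we show that, at all
values of the rates, efficiency holds if and only if $\delta>\frac12$. We also
give a recursive version that needs neither the horizon nor bounds on the
parameter and attains the local asymptotic minimax bound.
\end{abstract}

\section{Introduction}

Suppose that we have a continuous-time record $X^T=(X_t,\,0\le t\le T)$ of the
process
\begin{equation}\label{model}
\dd X_t=Y(t)\,\dd t+\dd W_t,\qquad X_0=0 .
\end{equation}
Here $W$ is a standard Wiener process and $Y(t)=h_{S_t}(\vartheta)$, where $S$
is a stationary Markov chain on $\{1,\dots,n\}$, independent of $W$, with
transition rate matrix $Q(\vartheta)=(q_{ij}(\vartheta))$. The unknown
parameter $\vartheta$ belongs to an open set $\Theta\subset\RR^d$, which may
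be unbounded. We want an estimator-process that is cheap to update and
asymptotically efficient. The basic example is the telegraph process with known
levels $y_1\ne y_2$:
\begin{equation}\label{tel}
Q=\begin{pmatrix}-\lambda&\lambda\\ \mu&-\mu\end{pmatrix},\qquad
h=\begin{pmatrix}y_1\\y_2\end{pmatrix},\qquad \vartheta=(\lambda,\mu).
\end{equation}

Khasminskii and Kutoyants \cite{KK} studied \eqref{tel} with
$\Theta=(c_0,c_1)^2$. They compute a method of moments estimator on a learning
interval $[0,T^\delta]$ and correct it by one scoring step. Their Theorem~2
states that the resulting {\it one-step MLE-process} is asymptotically normal,
with the inverse Fisher information as covariance, provided that
\begin{equation}\label{old}
c_0>\tfrac{13}{4}\,(y_1-y_2)^2\qquad\text{and}\qquad \tfrac12<\delta<1 .
\end{equation}
The first inequality admits only signals that switch fast compared with the
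signal-to-noise ratio. We strengthen this theorem in three ways.
\begin{itemize}
\item It holds for every irreducible chain, with unknown levels, vanishing
rates and no a priori bounds allowed (Theorem~\ref{T2}). Apart from
smoothness, only identifiability and nondegenerate information are required.
Both are necessary, and both are characterized explicitly (Theorem~\ref{T1}).
\item We find the limit law for every $\delta\in(0,1)$. For the telegraph
process the range $\delta>\frac12$ is exact at every point of $(0,\infty)^2$
(Theorem~\ref{T3}).
\item The fixed learning interval can be avoided. A recursive estimator that
does not depend on $T$ has the efficient linear expansion with a remainder of
order $t^{-1}\log t$ in every $L^p$ (Theorem~\ref{T4}).
\end{itemize}

The MLE in model \eqref{model} was studied by Chigansky \cite{Ch} for a scalar
parameter, known levels and strictly positive rates. Identifiability and
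positive information are assumed there, and are verified for \eqref{tel} with
$\lambda=\mu$. Cheng \cite{Cheng} recently proved local asymptotic normality
for hidden switching diffusions whose rates are all bounded away from zero.
For such rates, moment bounds on the parameter derivatives of the filter that
do not use \eqref{old} can be found in these two papers; see also \cite{ChvH}.
Our Lemma~\ref{L1} covers all irreducible chains. It relies on the projective
contraction brought into filtering by Atar and Zeitouni \cite{AZ}, and it
passes to derivatives by interpolation, as \cite{Cheng} does by finite
differences. On-line gradient ascent for partially observed diffusions is
studied in \cite{SP}, where convergence to stationary points of the limiting
likelihood is proved. In discrete time, a moment estimator followed by a Newton
step appears in \cite{MRKW}, and a criterion for nonsingular information in
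\cite{Douc}.

The one-step correction goes back to Le Cam. Its multi-step and process
versions are due to Kamatani and Uchida \cite{KU} and Kutoyants \cite{Kut17};
the survey \cite{Kut20} treats hidden processes. For $\delta\le\frac12$,
\cite{Kut17} and \cite{KK} propose a second scoring step. Theorem~\ref{T3}
shows that one step is indeed never enough for the telegraph process.

\section{Problem statement and auxiliary results}

The following condition is in force throughout.

${\cal A}$. {\it The functions $Q$ and $h$ are infinitely differentiable on
$\Theta$, and $Q(\vartheta)$ is irreducible for every $\vartheta\in\Theta$.}

The stationary distribution $\nu=\nu(\vartheta)$, a row vector, is then smooth
and positive. We write $H={\rm diag}(h)$, $\one$ for the column of ones, and
$\vartheta_0$ for the true value. The symbol $\Ex$ without a subscript refers
to $\vartheta_0$. Dots denote the gradient and the Hessian in $\vartheta$. We
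extend $S$ and the increments of $W$ to the whole time axis, and denote by
${\cal G}_t$ the $\sigma$-algebra they generate up to time $t$. Put also
${\cal F}_t=\sigma(X_r,\,0\le r\le t)$.

For $s\le t$ let $M_{s,t}=M_{s,t}(\vartheta)$ solve
\begin{equation}\label{zakai}
\dd M_{s,t}=M_{s,t}\,(Q\,\dd t+H\,\dd X_t),\qquad M_{s,s}=\Id ,
\end{equation}
and set
\[
\pi_s(\vartheta,t)=\frac{\nu M_{s,t}}{\nu M_{s,t}\one},\qquad
m_s(\vartheta,t)=\pi_s(\vartheta,t)\,h,\qquad m(\vartheta,t)=m_0(\vartheta,t).
\]
This is the Wonham filter started at time $s$. Under $\Pb_\vartheta$, the
vector $\pi_s(\vartheta,t)$ is the conditional law of $S_t$ given the
increments of $X$ on $[s,t]$. The likelihood with respect to the Wiener measure
is
\[
L(\vartheta,X^t)=\nu M_{0,t}\one=\exp\Big\{\int_0^t m(\vartheta,r)\,\dd X_r
-\frac12\int_0^t m(\vartheta,r)^2\,\dd r\Big\},
\]
and $\dd X_t=m(\vartheta_0,t)\,\dd t+\dd\bar W_t$, where $\bar W$ is an
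${\cal F}_t$-Wiener process; see \cite[Chapters 7 and 9]{LS}.

We write $\xi=\OO(a)$ if, for every $p\ge1$ and every compact
$\KK\subset\Theta$, we have $(\Ex|\xi|^p)^{1/p}\le Ca$, with $C$ independent of
$\vartheta_0\in\KK$ and of the time variables. In $\OO(e^{-ct})$ the constant
$c>0$ may also depend on $p$ and $\KK$. By H\"older's inequality such bounds can
be multiplied. Given a compact $\UU\subset\Theta$, let $|f|_N$ be the maximum
over $\UU$ of the moduli of $f$ and of its $\vartheta$-derivatives up to order
$N$. Logarithms of vectors are taken componentwise.

\begin{lemma}\label{L1}
There is a stationary process $\pi_*(\vartheta,t)$, smooth in $\vartheta$ and
determined by the increments of $X$ before $t$, such that for all $N$, $\UU$
and $s\le t$
\begin{gather*}
|\log\pi_*(\cdot,t)|_N+\max_j|1/\pi^j_*(\cdot,t)|_0=\OO(1),\\
|\log\pi_s(\cdot,t)-\log\pi_*(\cdot,t)|_N=\OO(e^{-c(t-s)}).
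\end{gather*}
Consequently $m_*=\pi_*h$ satisfies
\[
|m_*(\cdot,t)|_N=\OO(1),\qquad
|m_s(\cdot,t)-m_*(\cdot,t)|_N=\OO(e^{-c(t-s)}).
\]
\end{lemma}

{\bf Proof.} We may take $\UU$ to be a closed ball.

{\it Short intervals.} Put $U_t=\exp\{H(X_t-X_s)-H^2(t-s)/2\}$. By It\^o's
formula, $\bar M_t=M_{s,t}U_t^{-1}$ solves the ordinary differential equation
\[
\frac{\dd\bar M_t}{\dd t}=\bar M_t\,U_tQU_t^{-1}.
\]
So $M_{s,t}$ is defined, and is smooth in $\vartheta$, for every continuous
path.

Let $t-s\le2$ and $w=\max_{s\le r\le s+2}|X_r-X_s|$. Note that $e^{Cw}=\OO(1)$
for every $C$. The diagonal entries of $U_tQU_t^{-1}$ are $q_{ii}$, and the
other entries are at least $\kappa q_{ij}$, where $\kappa=e^{-C(1+w)}$. If $Q_+$
is the off-diagonal part of $Q$, it follows that, entrywise,
\[
\bar M_t\ge e^{-C}\sum_{k=0}^{n-1}\frac{(\kappa(t-s)Q_+)^k}{k!}.
\]
By irreducibility and positivity of $\nu$, all entries of $M_{s,s+1}$ and of
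$\nu M_{s,t}$ are therefore at least $e^{-C(1+w)}$ on $\UU$, with a larger $C$.

On the other hand, $M_{s,t}$ and its derivatives in $\vartheta$ solve a linear
stochastic system with bounded coefficients. Their moments are thus bounded,
locally uniformly in $\vartheta$. Sobolev's embedding gives
$|M_{s,t}|_N=\OO(1)$ for all $N$ when $t-s\le2$.

{\it Polynomial bound.} Let $s-1\le s'\le s\le t$, $k=\lfloor t-s\rfloor$ and
$M_l=M_{t-l,t-l+1}$. Then
\begin{equation}\label{prod}
\nu M_{s',t}=(\nu M_{s',t-k})\,M_kM_{k-1}\cdots M_1,\qquad 0\le t-k-s'\le2 .
\end{equation}
The bounds above, applied to the last factor, give
$|1/\pi^j_{s'}(\cdot,t)|_0=\OO(1)$.

Each component of \eqref{prod} is a sum of products of $k+1$ positive functions
$f_0,\dots,f_k$. They satisfy $|\partial^\gamma f_l|\le\beta_l^{|\gamma|}f_l$
for $|\gamma|\le2N$, with $\beta_l=\OO(1)$. By the Leibniz rule, each component,
and the sum of the components, satisfies the same inequality with
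$\sum_l\beta_l$ in place of $\beta_l$. Hence
\begin{equation}\label{poly}
|\log\pi_{s'}(\cdot,t)|_{2N}=\OO\big((1+k)^{2N}\big).
\end{equation}

{\it Contraction.} Hilbert's distance between positive vectors $x,y$ is
$\max_{i,j}\log\frac{x_iy_j}{x_jy_i}$. For probability vectors it dominates
$\max_j|\log(x_j/y_j)|$. By Birkhoff's theorem \cite[Chapter 3]{Sen}, if the
ratio of the smallest entry of a positive matrix to its largest entry is at
least $\epsilon$, then the matrix contracts this distance by the factor
$1-\epsilon$. Let $\epsilon_l$ be the minimum over $\UU$ of this ratio for
$M_l$. We have $1/\epsilon_l=\OO(1)$, and the conditional law of $\epsilon_l$
given ${\cal G}_{t-l}$ depends only on $S_{t-l}$. Jensen's inequality gives
$\Ex(\epsilon_l\mid{\cal G}_{t-l})\ge c>0$. Therefore
\[
\Ex\prod_{l=1}^k(1-\epsilon_l)^p\le(1-c)^k,\qquad\text{and so}\qquad
|\log\pi_s(\cdot,t)-\log\pi_{s'}(\cdot,t)|_0=\OO(e^{-ck}).
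\]
By \eqref{poly} and the interpolation inequality
$|f|_N\le C|f|_0^{1/2}|f|_{2N}^{1/2}$, the last bound also holds for
$|\cdot|_N$, with a smaller $c$. Summing over the starting times
$s,s-1,s-2,\dots$ yields the limit $\pi_*$ and the exponential estimate. The
bound on $1/\pi_*^j$ follows by Fatou's lemma. The bound on $\log\pi_*$ follows
by taking $s=t$, since $\pi_t(\vartheta,t)=\nu(\vartheta)$.\eop

Passing to the limit shows that $\pi_*(\vartheta,t)$ is proportional to
$\pi_*(\vartheta,s)M_{s,t}$. By martingale convergence, $m_*(\vartheta_0,t)$ is
the conditional mean of $Y(t)$ given all increments of $X$ before $t$.

\begin{lemma}\label{L2}
Let $F(t)=\OO(1)$ be a stationary ${\cal G}_t$-adapted process. Suppose that
$F(t)-F_s(t)=\OO(e^{-c(t-s)})$ for $s\le t$, where $F_s(t)$ is a function of the
increments of $X$ on $[s,t]$. Then, for $T\ge1$,
\[
\sup_{t\le T}\Big|\int_0^t\big(F(r)-\Ex F(0)\big)\,\dd r\Big|=\OO(\sqrt T).
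\]
\end{lemma}

{\bf Proof.} We use Gordin's martingale decomposition. Assume that $\Ex F(0)=0$.
The variable $\Ex(F_s(t)\mid{\cal G}_s)$ is a function of $S_s$, and $S$ is
exponentially ergodic, uniformly on compacts of $\Theta$. Taking $s=t-u/2$, we
get $\Ex(F(t)\mid{\cal G}_{t-u})=\OO(e^{-cu})$. Hence
$\eta_k=\int_{k-1}^kF(r)\,\dd r$ is the sum over $j\ge0$ of
\[
\eta_{k,j}=\Ex(\eta_k\mid{\cal G}_{k-j})-\Ex(\eta_k\mid{\cal G}_{k-j-1})
=\OO(e^{-cj}).
\]
For fixed $j$ these are martingale differences in $k$. Burkholder's inequality
gives $\max_{l\le T}|\sum_{k=1}^l\eta_{k,j}|=\OO(\sqrt T e^{-cj})$, and we sum
over $j$. The integral over the remaining fractional interval is at most
$(\int_0^TF^2\,\dd r)^{1/2}=\OO(\sqrt T)$.\eop

Define the Fisher information matrix, a quadratic map $\Gamma:\RR^d\to\RR^d$,
and the score:
\begin{gather*}
\II=\II(\vartheta_0)=\Ex\,\dot m_*(\vartheta_0,0)\dot m_*(\vartheta_0,0)^\top,
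\qquad
\Gamma(u)=\Ex\big[\dot m_*(\vartheta_0,0)\;u^\top\ddot m_*(\vartheta_0,0)u\big],\\
\Delta_t=\partial_\vartheta\log L(\vartheta_0,X^t)
=\int_0^t\dot m(\vartheta_0,r)\,\dd\bar W_r .
\end{gather*}
Lemma~\ref{L1} justifies the differentiation. It also shows that
$\II(\vartheta)$ is the locally uniform limit of the functions
$\Ex_\vartheta\,\dot m(\vartheta,t)\dot m(\vartheta,t)^\top$ as $t\to\infty$.
These functions are continuous, by continuity of $L$ and the moment bounds. So
$\II(\vartheta)$ is continuous. Lemmas \ref{L1} and \ref{L2} give
\begin{equation}\label{br}
\sup_{t\le T}|\langle\Delta\rangle_t-t\,\II|=\OO(\sqrt T),\qquad
\sup_{t\le T}|\Delta_t|=\OO(\sqrt T).
\end{equation}
By the central limit theorem for continuous martingales
\cite[Theorem 7.1.4]{EK}, the process $T^{-1/2}\Delta_{\tau T}$,
$0\le\tau\le1$, converges in distribution to a Wiener process with covariance
$\II$.

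Our second condition is the following.

${\cal I}$. {\it Different values of $\vartheta$ give different laws of $X$, and
$\II(\vartheta)$ is nondegenerate for every $\vartheta\in\Theta$.}

By Taylor's formula, Lemma~\ref{L1} and \eqref{br}, for fixed $u\in\RR^d$
\[
\log\frac{L(\vartheta_0+u/\sqrt T,X^T)}{L(\vartheta_0,X^T)}
=\frac{u^\top\Delta_T}{\sqrt T}-\frac12u^\top\II u+\OO(T^{-1/2}).
\]
Under ${\cal I}$ the model is thus locally asymptotically normal. The
H\'ajek--Le Cam inequality \cite[Section II.12]{IH} states that, for all
estimators $\bar\vartheta_T$ and all $p>0$,
\begin{equation}\label{lam}
\lim_{\epsilon\to0}\liminf_{T\to\infty}\sup_{|\vartheta-\vartheta_0|\le\epsilon}
\Ex_\vartheta\big|\sqrt T(\bar\vartheta_T-\vartheta)\big|^p\ge\Ex|\zeta|^p,
\qquad \zeta\sim{\cal N}(0,\II^{-1}).
\end{equation}

\section{Method of moments estimator}

The estimator is built from the following objects.
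\begin{itemize}
\item The processes $Z_w$, indexed by words $w$ in the letters $0$ and $1$. For
the empty word put $Z_\emptyset\equiv1$. The others start from zero and solve
\[
\dd Z_{w0}=-Z_{w0}\,\dd t+Z_w\,\dd t,\qquad
\dd Z_{w1}=-Z_{w1}\,\dd t+Z_w\,\dd X_t .
\]
\item The vector $\bar Z_T$ of the averages $T^{-1}\int_0^TZ_w(t)\,\dd t$ over
all words of length at most $2n-1$.
\item The vector $\Phi(\vartheta)$, indexed by the same words
$w=\sigma_1\dots\sigma_k$, with components
\[
\Phi_w(\vartheta)=\nu\,(H^{\sigma_1}R)\cdots(H^{\sigma_k}R)\,\one,\qquad
R=(\Id-Q)^{-1}.
\]
\item Nonempty compacts $\KK_1,\KK_2,\dots$ with union $\Theta$, each contained
in the interior of the next.
\end{itemize}
For $T\ge1$ let $l_T$ be the least $l\le T$ such that
${\rm dist}(\bar Z_T,\Phi(\KK_l))\le T^{-1/3}$, and let $l_T=1$ if there is
none. The estimator $\hat\vartheta_T$ is a measurably chosen minimizer of
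$|\bar Z_T-\Phi(\vartheta)|$ over $\KK_{l_T+1}$.

\begin{theorem}\label{T1}
Let condition ${\cal A}$ hold.
\begin{enumerate}[(i)]
\item The laws of $X$ under $\vartheta$ and $\vartheta'$ coincide if and only if
$\Phi(\vartheta)=\Phi(\vartheta')$. For $v\in\RR^d$, we have
$v^\top\II(\vartheta)v=0$ if and only if $\partial_v\Phi(\vartheta)=0$.
\item Condition ${\cal I}$ holds if $h_1(\vartheta)<\dots<h_n(\vartheta)$ on
$\Theta$ and the map $\vartheta\mapsto(Q,h)$ is injective with injective
differential.
\item Under ${\cal I}$,
$\ \min\{1,|\hat\vartheta_T-\vartheta_0|\}=\OO(T^{-1/2})$.
\end{enumerate}
\end{theorem}

Part (ii) covers the model in which all the levels, and all the rates on any
given strongly connected graph, are unknown. It also covers \eqref{tel} on
$\Theta=(0,\infty)^2$. We need two lemmas.

\begin{lemma}\label{L3}
$\bar Z_T-\Phi(\vartheta_0)=\OO(T^{-1/2})$.
\end{lemma}

{\bf Proof.} Put $\dd X^{(0)}_r=\dd r$ and $\dd X^{(1)}_r=\dd X_r$. The system
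started at time $s$ is
\[
Z^s_{w\sigma}(t)=\int_s^te^{-(t-r)}Z^s_w(r)\,\dd X^{(\sigma)}_r .
\]
Induction on the length of $w$, with the Burkholder--Davis--Gundy inequality,
gives $Z^s_w(t)=\OO(1)$ and $Z^s_w(t)-Z^{s'}_w(t)=\OO(e^{-(t-s)/2})$ for
$s'\le s$. So there is a stationary limit $Z^*_w$ as $s\to-\infty$, and
Lemma~\ref{L2} applies to it.

It remains to find its mean. Let $z_w$ be the row vector with entries
$\Ex(Z^*_w(t);S_t=i)$, so that $z_\emptyset=\nu$. The integral against $\dd W$
does not contribute to $z_{w\sigma}$, because $W$ is still a Wiener process
given the whole path of $S$. By the Markov property,
\[
z_{w\sigma}=\int_0^\infty e^{-r}z_wH^\sigma e^{Qr}\,\dd r=z_wH^\sigma R .
\]
Hence $\Ex Z_w^*(t)=z_w\one=\Phi_w(\vartheta_0)$.\eop

The next lemma adapts the classical dimension count for functions of finite
Markov chains \cite{BK}.

\begin{lemma}\label{L4}
Let ${\cal D}f$ denote either $f(\vartheta)-f(\vartheta')$ or
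$\partial_vf(\vartheta)$. If ${\cal D}\Phi=0$, then ${\cal D}L(\cdot,X^t)=0$
almost surely for all $t$, and ${\cal D}[\nu P(Q,H)\one]=0$ for every polynomial
$P$ in two noncommuting variables.
\end{lemma}

{\bf Proof.} For a matrix function $G$ of the parameter, put, in the two cases
respectively,
\begin{align*}
{\bf G}&=\begin{pmatrix}G(\vartheta)&0\\0&G(\vartheta')\end{pmatrix},&
{\bf x}&=(\nu(\vartheta),-\nu(\vartheta')),&
{\bf y}&=\begin{pmatrix}\one\\ \one\end{pmatrix};\\
{\bf G}&=\begin{pmatrix}G&\partial_vG\\0&G\end{pmatrix},&
{\bf x}&=(\nu,\partial_v\nu),&
{\bf y}&=\begin{pmatrix}0\\ \one\end{pmatrix}.
\end{align*}
The map $G\mapsto{\bf G}$ preserves sums and products, and
${\bf xGy}={\cal D}[\nu G\one]$.

Let $V_k\subset\RR^{2n}$ be the span of the vectors
${\bf x}({\bf H}^{\sigma_1}{\bf R})\cdots({\bf H}^{\sigma_j}{\bf R})$ with
$0\le j\le k$. These spaces increase, and they are constant once two consecutive
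ones agree. So $V=V_{2n-1}$ is invariant under right multiplication by ${\bf R}$
and ${\bf HR}$. Since ${\bf R}$ is invertible, $V$ is also invariant under
${\bf R}^{-1}=\Id-{\bf Q}$, and hence under ${\bf Q}$ and ${\bf H}$. The
hypothesis says that $V{\bf y}=0$. This proves the claim about polynomials.
Finally, ${\bf xM}_{0,t}$ solves
$\dd\rho=\rho({\bf Q}\,\dd t+{\bf H}\,\dd X_t)$ with $\rho_0={\bf x}$, so it
stays in $V$. Thus ${\cal D}L={\bf xM}_{0,t}{\bf y}=0$.\eop

{\bf Proof of Theorem \ref{T1}.} (i) The first equivalence follows from Lemmas
\ref{L3} and \ref{L4}. If $\partial_v\Phi(\vartheta_0)=0$, then
$v^\top\Delta_t=0$ for all $t$ by Lemma~\ref{L4}, and \eqref{br} gives
$v^\top\II v=0$.

Conversely, let $v^\top\II v=0$, that is, $v^\top\dot m_*(\vartheta_0,t)=0$. By
Lemma~\ref{L1},
\[
m(\vartheta_0+\epsilon v,t)-m(\vartheta_0,t)=\OO(\epsilon e^{-ct}+\epsilon^2).
\]
The Kullback--Leibler divergence between the two laws of $X^T$ is half the
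expected integral of the square of this difference. So it is at most
$C(\epsilon^2+T\epsilon^4)$. For $\epsilon=T^{-1/3}$ it tends to zero, and so
does the total variation distance. By Lemma~\ref{L3}, $\bar Z_T$ is then within
$O_P(T^{-1/2})$ of both $\Phi(\vartheta_0)$ and
$\Phi(\vartheta_0+\epsilon v)$. These two points therefore differ by
$O(\epsilon^{3/2})$, which gives $\partial_v\Phi(\vartheta_0)=0$.

(ii) Apply Lemma~\ref{L4} to
\[
\nu f(H)\one=\sum_i\nu_if(h_i),\qquad
\nu f(H)Qg(H)\one=\sum_{i,j}\nu_if(h_i)q_{ij}g(h_j),
\]
where $f$ and $g$ are polynomials. If $\Phi(\vartheta)=\Phi(\vartheta')$, the
first family shows that $h$ and $\nu$ agree at the two points. The second then
shows that $Q$ agrees, so $\vartheta=\vartheta'$. If $\partial_v\Phi=0$, then
\[
\sum_i\big[f(h_i)\,\partial_v\nu_i+\nu_if'(h_i)\,\partial_vh_i\big]=0
\]
for all $f$. The values $f(h_i)$ and $f'(h_i)$ can be prescribed freely, so
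$\partial_v\nu=0$ and $\partial_vh=0$. The second family now gives
$\partial_vQ=0$, whence $v=0$. By (i), condition ${\cal I}$ holds.

(iii) By (i), $\Phi$ is injective with injective differential. Hence
$|\vartheta-\vartheta'|\le C|\Phi(\vartheta)-\Phi(\vartheta')|$ on every
compact. Let $\vartheta_0\in\KK_l$ and consider the event
$|\bar Z_T-\Phi(\vartheta_0)|\le T^{-1/3}$. By Lemma~\ref{L3}, its complement has
probability at most $C_pT^{-p}$ for every $p$.

On this event, for $T\ge l$, we have $l_T\le l$, and some
$\vartheta'\in\KK_{l_T}$ satisfies
$|\Phi(\vartheta')-\Phi(\vartheta_0)|\le2T^{-1/3}$. So $\vartheta_0$ lies within
$CT^{-1/3}$ of $\KK_{l_T}$. It follows that $\vartheta_0\in\KK_{l_T+1}$ as soon
as $T$ exceeds a constant depending only on $l$. By the definition of
$\hat\vartheta_T$,
\[
|\hat\vartheta_T-\vartheta_0|\le C|\Phi(\hat\vartheta_T)-\Phi(\vartheta_0)|
\le2C|\bar Z_T-\Phi(\vartheta_0)|,
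\]
and Lemma~\ref{L3} completes the proof.\eop

\section{One-step MLE}

Let $\delta\in(0,1)$. Let $\hat\vartheta$ be any $\Theta$-valued estimator based
on $X^{T^\delta}$ such that
\begin{equation}\label{pilot}
T^{\delta/2}(\hat\vartheta-\vartheta_0)\quad\text{is bounded in probability}.
\end{equation}
The estimator $\hat\vartheta_{T^\delta}$ of Theorem~\ref{T1} is one such choice.
The one-step MLE-process of \cite{KK} is, for $T^\delta<t\le T$,
\[
\vartheta^\star_{t,T}=\hat\vartheta+
\Big(\int_{T^\delta}^t\dot m(\hat\vartheta,r)\dot m(\hat\vartheta,r)^\top\dd r\Big)^{-1}
\int_{T^\delta}^t\dot m(\hat\vartheta,r)\big[\dd X_r-m(\hat\vartheta,r)\,\dd r\big].
\]
We set it equal to $\hat\vartheta$ if the matrix is singular. Write
$\vartheta^\star_T(\tau)=\vartheta^\star_{\tau T,T}$ and
$B(u)=\frac12\II^{-1}\Gamma(u)$.

\begin{theorem}\label{T2}
Let conditions ${\cal A}$, ${\cal I}$ and \eqref{pilot} hold, and let
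$\delta,\tau_*\in(0,1)$. Then, uniformly in $\tau\in[\tau_*,1]$,
\begin{equation}\label{exp}
\vartheta^\star_T(\tau)-\vartheta_0=\frac{\II^{-1}\Delta_{\tau T}}{\tau T}
+B(\hat\vartheta-\vartheta_0)+o_P\big(T^{-1/2}+T^{-\delta}\big).
\end{equation}
In particular, the process is consistent, and the following hold.
\begin{enumerate}[(i)]
\item If $\delta>\frac12$, then
$\tau\sqrt T\,\II^{1/2}(\vartheta^\star_T(\tau)-\vartheta_0)$ converges in
distribution, for the uniform norm on $[\tau_*,1]$, to a standard Wiener process.
For each $\tau\in(0,1]$,
\begin{equation}\label{an}
\sqrt{\tau T}\,(\vartheta^\star_T(\tau)-\vartheta_0)\Longrightarrow
\zeta\sim{\cal N}(0,\II^{-1}).
\end{equation}
\item If $T^{\delta/2}(\hat\vartheta-\vartheta_0)\Longrightarrow\eta$, then, for
each $\tau\in(0,1]$ and with $\zeta$ independent of $\eta$,
\begin{align*}
\sqrt{\tau T}\,(\vartheta^\star_T(\tau)-\vartheta_0)&\Longrightarrow
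\zeta+\sqrt\tau\,B(\eta)&&\text{if }\delta=\tfrac12,\\
T^\delta(\vartheta^\star_T(\tau)-\vartheta_0)&\Longrightarrow B(\eta)
&&\text{if }\delta<\tfrac12 .
\end{align*}
\end{enumerate}
\end{theorem}

{\bf Proof.} Given a compact $\KK\ni\vartheta_0$, fix $r_0\in(0,1)$ such that the
closed $r_0$-neighbourhood $\UU$ of $\KK$ lies in $\Theta$. The main step is
stated in a form that will serve again in Section~5.

\begin{lemma}\label{L5}
Let $0\le s'\le s\le T$, $T\ge1$ and $0<\epsilon\le1$. Let $u$ be
${\cal F}_s$-measurable, with $|u|\le r_0$ and $u=\OO(\epsilon)$. Put
$\hat m(r)=m_{s'}(\vartheta_0+u,r)$ and $g(r)=\dot m_{s'}(\vartheta_0+u,r)$. Then
\begin{align*}
\int_s^tgg^\top\dd r&=(t-s)\II+\OO(\sqrt T+\epsilon T),\\
\int_s^tg\,\big[\dd X_r-\hat m\,\dd r+g^\top u\,\dd r\big]
&=\Delta_t-\Delta_s+\frac{t-s}2\,\Gamma(u)+\OO(1+\epsilon\sqrt T+\epsilon^3T).
\end{align*}
The bounds hold for the suprema of the remainders over $t\in[s,T]$.
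\end{lemma}

{\bf Proof.} The estimates of Lemma~\ref{L1} are uniform over $\UU$, so they
apply at the random point $\vartheta_0+u$. By Taylor's formula, for $r\ge s$,
\begin{gather*}
|g(r)-\dot m_*(\vartheta_0,r)|+|g(r)-\dot m(\vartheta_0,r)|
=\OO(\epsilon+e^{-c(r-s)}),\\
m(\vartheta_0,r)-\hat m(r)+g(r)^\top u
=\tfrac12u^\top\ddot m_*(\vartheta_0,r)u+\OO(\epsilon^3+e^{-c(r-s)}).
\end{gather*}
The first claim follows from Lemma~\ref{L2} applied to
$\dot m_*\dot m_*^\top$.

For the second claim, substitute $\dd X_r=m(\vartheta_0,r)\,\dd r+\dd\bar W_r$.
The Burkholder--Davis--Gundy inequality gives
\[
\int_s^tg\,\dd\bar W_r=\Delta_t-\Delta_s+\OO(1+\epsilon\sqrt T).
\]
The ordinary integral equals
\[
\frac12\int_s^t\dot m_*(\vartheta_0,r)\;u^\top\ddot m_*(\vartheta_0,r)u\,\dd r
+\OO(1+\epsilon^3T).
\]
Apply Lemma~\ref{L2} to each product $\partial_im_*\,\partial_j\partial_km_*$.
The first term in the last display is then
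$\frac12(t-s)\Gamma(u)+\OO(\epsilon^2\sqrt T)$.\eop

We return to the theorem. Replace $\hat\vartheta$ by $\vartheta_0$ on the event
$|\hat\vartheta-\vartheta_0|>KT^{-\delta/2}$. By \eqref{pilot}, its probability
is arbitrarily small for large $K$ and $T$, and nothing changes outside it. We
may therefore apply Lemma~\ref{L5} with $u=\hat\vartheta-\vartheta_0$, $s'=0$,
$s=T^\delta$ and $\epsilon=T^{-\delta/2}$.

Call the two integrals of that lemma $A_t$ and $N_t$. Then
$\vartheta^\star_{t,T}-\vartheta_0=A_t^{-1}N_t$ whenever $A_t$ is invertible.
Uniformly in $\tau\in[\tau_*,1]$, we have $A_{\tau T}/(\tau T)\to\II$ in
probability and
\[
N_{\tau T}=\Delta_{\tau T}+\frac{\tau T}2\,\Gamma(u)
+\OO\big(T^{\delta/2}+T^{(1-\delta)/2}+T^{1-3\delta/2}\big).
\]
The remainder is $o_P(T^{1/2}+T^{1-\delta})$. Together with \eqref{br}, this
proves \eqref{exp}.

Claims (i) and (ii) now follow from the central limit theorem for $\Delta$ and
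the homogeneity of $B$. Only the independence of $\zeta$ and $\eta$ needs an
argument. For $v\in\RR^d$ put
$\xi_t=v^\top(\Delta_t-\Delta_{T^\delta})/\sqrt{\tau T}$, $t\ge T^\delta$. Stop
this martingale when its bracket reaches $v^\top\II v+1$. Then
$\exp\{{\rm i}\xi_t+\frac12\langle\xi\rangle_t\}$ is a bounded martingale with
initial value one. By \eqref{br},
\[
\Ex\big(e^{{\rm i}\xi_{\tau T}}\mid{\cal F}_{T^\delta}\big)\longrightarrow
e^{-v^\top\II v/2}
\]
in probability. Since $\hat\vartheta$ is ${\cal F}_{T^\delta}$-measurable, the
limits are independent.\eop

Whether $\delta>\frac12$ is needed thus depends on whether $\Gamma$ vanishes.
For the telegraph process it never does.

\begin{theorem}\label{T3}
Consider model \eqref{tel} with any $y_1\ne y_2$ and any
$\vartheta_0\in(0,\infty)^2$. Then $\Gamma\not\equiv0$. Suppose that
$\hat\vartheta$ is the method of moments estimator of \cite{KK} or, more
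generally, that $T^{\delta/2}(\hat\vartheta-\vartheta_0)$ has a limit law with a
density. Then \eqref{an} holds if and only if $\delta>\frac12$. For
$\delta<\frac12$, $\sqrt T\,|\vartheta^\star_T(\tau)-\vartheta_0|\to\infty$ in
probability.
\end{theorem}

{\bf Proof.} Put
\[
D(\vartheta)=\tfrac12\Ex\big(m_*(\vartheta,0)-m_*(\vartheta_0,0)\big)^2 .
\]
By Lemma~\ref{L1} this function is smooth, and
$\partial_v^3D(\vartheta_0)=3v^\top\Gamma(v)$. To prove that
$\Gamma\not\equiv0$, it is enough to find one nonzero third derivative of $D$
at $\vartheta_0$. We use the linear coordinates
\[
a=\frac{\lambda+\mu}2,\qquad b=\frac{\mu-\lambda}2,
\]
and show that $\partial_a\partial_b^2D<0$.

{\it A formula for $D$.} Let
$\alpha(t)=\mu\,\pi_*^2(\vartheta,t)/\pi_*^1(\vartheta,t)$, where the
superscripts denote components. By Lemma~\ref{L1}, $1/\alpha$, $\alpha$ and all
$\vartheta$-derivatives of $\alpha$ are $\OO(1)$, locally uniformly in
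$\vartheta$. It\^o's formula and \eqref{zakai} give
\begin{align}
\dd\log\pi_*^1&=\big(\alpha-\lambda-\tfrac12y_1^2+\tfrac12m_*^2\big)\dd t
+(y_1-m_*)\,\dd X_t,\label{logpi}\\
\dd\log\alpha&=\big(\lambda\mu/\alpha-\alpha-2b\big)\dd t+\dd V_t,\label{logal}
\end{align}
where $V_t=(y_2-y_1)X_t-\frac12(y_2^2-y_1^2)t$ does not depend on $\vartheta$.
Take expectations in \eqref{logpi}. The left side has mean zero by stationarity,
and $\Ex\,m_*(\vartheta,t)Y(t)=\Ex\,m_*(\vartheta,t)m_*(\vartheta_0,t)$. Hence
\begin{equation}\label{Dal}
D(\vartheta)=\lambda-\Ex\,\alpha(0)+{\rm const},
\end{equation}
with a constant that does not depend on $\vartheta$.

{\it Concavity of $\alpha$ in $b$.} Put $\psi=\alpha+b$. Since
$\lambda\mu=a^2-b^2$, equation \eqref{logal} is the pathwise Riccati equation
\[
\frac{\dd}{\dd t}\big(e^{-V}\alpha\big)=e^{-V}\big(a^2-\psi^2\big).
\]
Let the subscripts $a$ and $b$ denote partial derivatives. Then
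\begin{align}
\frac{\dd}{\dd t}\big(e^{-V}\alpha_b\big)&=-2e^{-V}\psi\,\psi_b,\label{alb}\\
\frac{\dd}{\dd t}\big(e^{-V}\alpha_{bb}\big)
&=e^{-V}\big(-2\psi_b^2-2\psi\,\alpha_{bb}\big),\nonumber\\
\frac{\dd}{\dd t}\big(e^{-V}\alpha_a\big)
&=e^{-V}\big(2a-2\psi\,\alpha_a\big).\nonumber
\end{align}
For $r\le0$ define
\[
\Psi_r=\exp\Big\{V_0-V_r-2\int_r^0\psi\,\dd t\Big\}.
\]
By \eqref{logal},
\begin{equation}\label{Psi}
\Psi_r=\frac{\alpha(0)}{\alpha(r)}
\exp\Big\{-\int_r^0\Big(\alpha+\frac{\lambda\mu}{\alpha}\Big)\dd t\Big\}
\le\frac{\alpha(0)}{\alpha(r)}\,e^{-2\sqrt{\lambda\mu}\,|r|}.
\end{equation}
Variation of constants gives, for $s<0$,
\begin{align}
\alpha_{bb}(0)&=\Psi_s\,\alpha_{bb}(s)-2\int_s^0\Psi_r\,\psi_b(r)^2\,\dd r,
\label{vbb}\\
\alpha_a(0)&=\Psi_s\,\alpha_a(s)+2a\int_s^0\Psi_r\,\dd r .\label{va}
\end{align}
By \eqref{Psi}, the first term on the right of \eqref{vbb} tends to zero in
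$L^1$ as $s\to-\infty$. So $\alpha_{bb}(0)\le0$. By stationarity and continuity,
$\alpha_{bb}(t)\le0$ for all $t$, almost surely.

{\it The sign of the third derivative.} It follows that
\[
\partial_b^2\Psi_r=\Psi_r\Big[4\Big(\int_r^0\psi_b\,\dd t\Big)^2
-2\int_r^0\alpha_{bb}\,\dd t\Big]\ge4\Psi_r\Big(\int_r^0\psi_b\,\dd t\Big)^2 .
\]
Differentiate \eqref{va} twice in $b$. The term
$\partial_b^2[\Psi_s\alpha_a(s)]$ equals $\Psi_s\,\OO(1+s^2)$, so it tends to
zero in $L^1$ as $s\to-\infty$. We obtain
\[
\alpha_{abb}(0)\ge8a\int_{-1}^0\Psi_r\Big(\int_r^0\psi_b\,\dd t\Big)^2\dd r .
\]
If the right side vanishes, then $\psi_b=0$ on $[-1,0]$, that is, $\alpha_b=-1$
there. By \eqref{alb}, $V$ is then constant on $[-1,0]$. This event has
probability zero because $y_1\ne y_2$. Thus $\alpha_{abb}(0)>0$ almost surely,
and \eqref{Dal} gives
\[
\partial_a\partial_b^2D=-\Ex\,\alpha_{abb}(0)<0 .
\]
This proves that $\Gamma\not\equiv0$.

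{\it The threshold.} Conditions ${\cal A}$ and ${\cal I}$ hold by
Theorem~\ref{T1}(ii), so Theorem~\ref{T2} applies. The zero set of the nonzero
polynomial map $B$ has Lebesgue measure zero. If $\eta$ has a density, then
$B(\eta)\ne0$ almost surely. This settles the case $\delta<\frac12$. For
$\delta=\frac12$, the laws of $\zeta+\sqrt\tau B(\eta)$ and $\zeta$ differ,
because the characteristic function of $\zeta$ has no zeros.

It remains to check that the estimator of \cite{KK} has a limit law with a
density. Put $x_i=X_{i+1}-X_i$. With probability tending to one, that estimator
equates the empirical mean of $(x_i,x_i^2-1)$ over the learning interval with
\[
\Big(\bar Y,\ \bar Y^2+2(\bar Y-y_1)(y_2-\bar Y)
\int_0^1(1-r)e^{-(\lambda+\mu)r}\,\dd r\Big),\qquad
\bar Y=\frac{\mu y_1+\lambda y_2}{\lambda+\mu}.
\]
This map of $(\lambda,\mu)$ is a local diffeomorphism, since the integral has a
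negative derivative in $\lambda+\mu$. The sequence $x_i$ is stationary and
exponentially strongly mixing, and it has all moments. Its empirical moments are
therefore asymptotically normal \cite[Theorem 18.5.3]{IL}. Given $S$, the $x_i$
are independent ${\cal N}(\bar y_i,1)$ variables, where
$\bar y_i=\int_i^{i+1}Y(t)\,\dd t$. Hence the limit variance in a direction
$(v_1,v_2)\ne0$ is at least
\[
\Ex\,{\rm Var}(v_1x_0+v_2x_0^2\mid S)=\Ex(v_1+2v_2\bar y_0)^2+2v_2^2>0 .
\]
By the delta method, $\eta$ is a nondegenerate Gaussian vector.\eop

\section{One-step MLE without a fixed learning interval}

The term $B(\hat\vartheta-\vartheta_0)$ in \eqref{exp} comes from keeping one
preliminary value for the whole period of observation. We now renew this value
at the times $t_j=2^j$, $j\ge0$, and combine the corrections by recursive least
squares.

Let $\hat\vartheta_T$ be the estimator of Theorem~\ref{T1}. For
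$t\in[t_j,t_{j+1})$ put
\[
\hat\vartheta(t)=\hat\vartheta_{t_j},\qquad
\hat m(t)=m_{t_j}(\hat\vartheta_{t_j},t),\qquad
g(t)=\dot m_{t_j}(\hat\vartheta_{t_j},t),
\]
except that $g(t)$ is set to zero when the sum of the moduli of these three
quantities exceeds $t$. For $t\ge1$ define
\begin{align*}
\dd A_t&=g(t)g(t)^\top\dd t,& A_1&=\Id,\\
\dd\vartheta^\circ_t&=A_t^{-1}g(t)\big[\dd X_t-\hat m(t)\,\dd t
-g(t)^\top(\vartheta^\circ_t-\hat\vartheta(t))\,\dd t\big],& \vartheta^\circ_1&=0 .
\end{align*}
The procedure integrates a system of fixed dimension and stores no past
observations. Up to time $t$ it solves at most $1+\log_2t$ minimum distance
problems, and these involve only the current vector $\bar Z$.

\begin{theorem}\label{T4}
Let conditions ${\cal A}$ and ${\cal I}$ hold. Then, for $T\ge2$,
\begin{equation}\label{online}
\sup_{T\le t\le2T}\Big|\vartheta^\circ_t-\vartheta_0-\frac{\II^{-1}\Delta_t}{t}\Big|
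=\OO\Big(\frac{\log T}{T}\Big).
\end{equation}
The estimator $\vartheta_t^\circ$ is strongly consistent. Uniformly on compacts
of $\Theta$, the vector $\sqrt t\,(\vartheta^\circ_t-\vartheta_0)$ converges to
${\cal N}(0,\II(\vartheta_0)^{-1})$ in distribution and with all moments. In
particular, $\vartheta^\circ_T$ attains the bound \eqref{lam} for every $p>0$ and
every $\vartheta_0\in\Theta$.
\end{theorem}

{\bf Proof.} The two equations give
\begin{equation}\label{rls}
A_t(\vartheta^\circ_t-\vartheta_0)=-\vartheta_0+\int_1^tg\,
\big[\dd X_r-\hat m\,\dd r+g^\top(\hat\vartheta(r)-\vartheta_0)\,\dd r\big].
\end{equation}
Let $\tilde\vartheta_j=\hat\vartheta_{t_j}$ if
$|\hat\vartheta_{t_j}-\vartheta_0|\le r_0$, and let
$\tilde\vartheta_j=\vartheta_0$ otherwise. By Theorem~\ref{T1}(iii),
$\tilde\vartheta_j-\vartheta_0=\OO(t_j^{-1/2})$. Build $\tilde\vartheta(r)$,
$\tilde m(r)$ and $\tilde g(r)$ from these values in the same way as above, but
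without the cut-off.

By Theorem~\ref{T1}(iii), Lemma~\ref{L1} and Markov's inequality, the triples
$(\hat\vartheta,\hat m,g)$ and $(\tilde\vartheta,\tilde m,\tilde g)$ differ at
time $r$ with probability at most $C_pr^{-p}$, for every $p$. Substitute
$\dd X_r=m(\vartheta_0,r)\,\dd r+\dd\bar W_r$ in \eqref{rls}. Thanks to the
cut-off, all integrands in \eqref{rls} and in $A_t$ are $\OO(r^3)$ for both
triples. Their differences are therefore $\OO(r^{-2})$. So passing to the second
triple changes the integrals by $\OO(1)$, uniformly in $t$.

Apply Lemma~\ref{L5} on each interval $[t_j,t_{j+1}]$, with $s'=s=t_j$ and
$\epsilon=t_j^{-1/2}$. The remainder in the first formula of the lemma is
$\OO(t_j^{1/2})$. In the second formula, both the remainder and the term with
$\Gamma$ are $\OO(1)$. Summing over $j$, we get, uniformly in $1\le t\le2T$,
\[
A_t=t\,\II+\OO(\sqrt T),\qquad
A_t(\vartheta^\circ_t-\vartheta_0)=\Delta_t+\OO(\log T).
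\]
We always have $\|A_t^{-1}\|\le1$. Moreover, $\|A_t^{-1}\|\le C/T$ for all
$t\in[T,2T]$, outside an event of probability at most $C_pT^{-p}$. Hence,
uniformly on $[T,2T]$, $A_t^{-1}=\OO(T^{-1})$ and
\[
A_t^{-1}-(t\,\II)^{-1}=A_t^{-1}(t\,\II-A_t)(t\,\II)^{-1}=\OO(T^{-3/2}).
\]
Together with \eqref{br}, this proves \eqref{online}.

In particular,
$\sup_{T\le t\le2T}|\vartheta_t^\circ-\vartheta_0|=\OO(T^{-1/2})$. The
Borel--Cantelli lemma along $T=2^j$ gives strong consistency. Next, let the true
value vary with $T$ and converge to some $\vartheta\in\Theta$. By \eqref{br} and
the continuity of $\II$, we have $\langle\Delta\rangle_T/T\to\II(\vartheta)$ in
probability, so $\Delta_T/\sqrt T\Longrightarrow{\cal N}(0,\II(\vartheta))$. This
gives convergence in distribution uniformly on compacts. All moments are
uniformly bounded, so they converge as well. Equality in \eqref{lam} follows
from the continuity of $\II$.\eop

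\section{Discussion}

Neither part of condition ${\cal I}$ can be dropped. Without identifiability
there is no consistent estimator. If $v^\top\II v=0$ for some $v\ne0$, the proof
of Theorem~\ref{T1}(i) shows that $\vartheta_0$ and $\vartheta_0+T^{-1/3}v$ are
asymptotically indistinguishable. No estimator is then $\sqrt T$-consistent
uniformly near $\vartheta_0$. Thus, for smooth families of irreducible chains,
Theorem~\ref{T4} gives an efficient on-line estimator whenever a locally
uniformly $\sqrt T$-consistent estimator exists at all.

The map $\Gamma$ depends on the parametrization. The local change of coordinates
$\vartheta=\vartheta_0+x-B(x)$ makes it vanish at $\vartheta_0$, so
Theorem~\ref{T3} cannot hold for all parametrizations. It concerns the rates
$(\lambda,\mu)$ themselves, and its proof uses the scalar Riccati equation. For
$n\ge3$, the same argument from Theorem~\ref{T2}(ii) gives the threshold
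$\delta=\frac12$ wherever $\Gamma\not\equiv0$. We have not shown that $\Gamma$ is
always nonzero for the natural parameters of such chains.

Our estimates are uniform on compact subsets of $\Theta$ only. Rates that tend
to zero or to infinity with $T$ are not covered.

\end{document}
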